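\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem*{remark}{Remark}

\title[A short proof of the Three Circle Theorem]{A short proof of the Three Circle Theorem on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Gang Liu proved that Hadamard's three circle theorem holds on a complete K\"ahler manifold exactly when the holomorphic sectional curvature is nonnegative. We give a simpler proof of both implications. Sufficiency follows from the second derivative test along two deformations of one geodesic. The distance function is never differentiated, so no comparison theorem is needed and the cut locus plays no role. Necessity follows from the mean value inequality for a normal coordinate.

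The method also gives the rigidity in Liu's sharp dimension estimate, and his three circle theorem under a general lower curvature bound.
\end{abstract}
\maketitle

\section{\bf{Introduction}}

Our starting point is Hadamard's theorem in one complex variable.

\begin{theorem}[Hadamard]
If $f\not\equiv 0$ is holomorphic on $\{a<|z|<b\}$, then $\log\max_{|z|=r}|f|$ depends convexly on $\log r$.
\end{theorem}

On a manifold one uses geodesic balls in place of circles. Throughout, $M$ is a connected complete K\"ahler manifold of complex dimension $n$. For a unit vector $X$, the holomorphic sectional curvature $H(X)$ is the sectional curvature of the plane spanned by $X$ and $JX$. For $f$ holomorphic on $B(p,R)$ and $0<r<R$, we write $M_f(r)$ for the maximum of $|f|$ on $\overline{B(p,r)}$.

\begin{definition}
The three circle theorem is said to hold on $M$ if, for every ball $B(p,R)$ and every holomorphic $f\not\equiv0$ on it, $\log M_f(r)$ is convex in $\log r$ for $0<r<R$.
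\end{definition}

The purpose of this paper is to simplify the proof of the main result of \cite{L}.

\begin{theorem}[Liu]\label{main}
The three circle theorem holds on a complete K\"ahler manifold if and only if $H\geq 0$.
\end{theorem}

Its first application concerns the space $\mathcal O_d(M)$ of holomorphic functions on $M$ with $M_f(r)=O(r^d)$ as $r\to\infty$. For nonnegative bisectional curvature, the bound below was conjectured by Yau. It was proved by Ni \cite{N} under maximal volume growth, and by Chen, Fu, Yin and Zhu \cite{CFYZ} without that assumption. Liu \cite{L} weakened the curvature hypothesis.

\begin{theorem}[Liu]\label{dim}
If $M$ is noncompact and $H\geq0$, then $\dim\mathcal O_d(M)\leq\dim\mathcal O_d(\mathbb C^n)$ for all $d>0$. Equality for one positive integer $d$ forces $M$ to be holomorphically isometric to $\mathbb C^n$.
\end{theorem}

Let us describe the earlier arguments for theorem \ref{main}. For sufficiency, Liu first bounds the complex Hessian of the distance function in the radial direction. Following Li and Wang \cite{LW}, he derives a Riccati inequality from the Bochner formula and integrates it from its singularity at $p$. He then applies the maximum principle on an annulus with a perturbed barrier. A maximum on the cut locus is treated separately, by Calabi's trick \cite{C} and a second small parameter. For necessity, he solves the geodesic equation to third order in normal coordinates. Ni and Zheng \cite{NZ} obtained the Hessian bound, away from the cut locus, from the index comparison lemma. Liu's scheme was carried over to Sasakian manifolds by Chang, Han and Lin \cite{CHL}. Yu and Zhang \cite{YZ} extended it to almost Hermitian manifolds, and organized it around a general maximum principle for barriers.

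Our proof of sufficiency has no Hessian bound and no separate case for the cut locus. It rests on a trivial observation: \emph{at the end of any curve of length $\ell$ issuing from $p$, we have $|f|\leq M_f(\ell)$}. We take a geodesic $\gamma$ for which equality holds, and deform it in two ways: we prolong it, and we push it in the direction $J\gamma'$. The second derivative test gives two inequalities. In their sum the derivatives of $f$ cancel, and what remains is the desired convexity. For necessity, we notice that the three circle theorem forces $|dz_1|\geq1$ at points approaching $p$ tangentially to the $z_1$-axis of a normal chart. The sign of $H$ can then be read off from the metric, without solving the geodesic equation.

\begin{remark}
The theorems are Liu's, and the tools are known; only their use here is offered as new. From \cite{L} we keep the idea of working in the radial complex line, the test function $z_1$ with the inequality $M_{z_1}(r)\geq r$, and the route from theorem \ref{main} to theorem \ref{dim}. Variations in the direction $J\gamma'$ go back to Tsukamoto \cite{T} and are used in \cite{NZ}. Replacing distance by the length of explicit curves, and testing an extremal function of one variable from above, are devices from the study of moduli of continuity. See Andrews and Clutterbuck \cite{AC}, and X.~Li and K.~Wang \cite{LiW}.
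\end{remark}

Section 2 contains the proofs of theorem \ref{main} and theorem \ref{dim}. In section 3 we allow a lower bound for $H$ that depends on the distance.

\section{\bf{Three Circle Theorem, Nonnegative Curvature}}

We first record two consequences of theorem \ref{main}, as in \cite{L}. Neither is used in its proof.

\begin{cor}[Sharp Monotonicity]\label{mono}
Let $H\geq0$ and let $f\not\equiv0$ be holomorphic on $M$. If $f\in\mathcal O_d(M)$, then $M_f(r)/r^d$ is nonincreasing. If $f$ vanishes to order $k$ at $p$, then $M_f(r)/r^k$ is nondecreasing.
\end{cor}

\begin{proof}
The logarithm of each quotient is convex in $\log r$. A convex function is nonincreasing if it is bounded above near $+\infty$, and nondecreasing if it is bounded above near $-\infty$.
\end{proof}

\begin{proof}[Proof of the inequality in theorem \ref{dim}]
A nonzero $f\in\mathcal O_d(M)$ has $M_f(r)\geq M_f(1)r^d$ for $r\leq1$, so it vanishes to order at most $d$ at $p$. Hence the Taylor polynomial of degree $\lfloor d\rfloor$, in any chart centered at $p$, defines a linear injection $\mathcal O_d(M)\to\mathcal O_d(\mathbb C^n)$. The case of equality is treated at the end of the section.
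\end{proof}

We now prove theorem \ref{main}. Besides the Hopf--Rinow theorem and the maximum modulus principle, we use two textbook formulae. Neither involves any assumption on the curvature.

\medskip

\emph{Variation of length} \cite[Chapter 9]{dC}. Let $\gamma:[0,r]\to M$ be a unit speed geodesic, $E$ a parallel unit normal field along $\gamma$, and $\psi$ a smooth function on $[0,r]$. The length $L(s)$ of the curve $t\mapsto\exp_{\gamma(t)}(s\psi(t)E(t))$ is smooth near $s=0$, and
\begin{equation}\label{var}
L'(0)=0,\qquad L''(0)=\int_0^r\big(\psi'^2-K(\gamma',E)\psi^2\big)\,dt,
\end{equation}
where $K$ is the sectional curvature. There are no boundary terms, because the curves $t=\mathrm{const}$ are geodesics normal to $\gamma$.

\medskip

\emph{Normal coordinates} \cite[Chapter VI, \S4]{D}. Given a unit vector $e\in T_pM$, there are holomorphic coordinates $z$ centered at $p$, with $dz(e)=(1,0,\dots,0)$, in which the metric $|X|^2=\sum g_{i\bar j}\,dz_i(X)\overline{dz_j(X)}$ satisfies
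\begin{equation}\label{normal}
g_{i\bar j}=\delta_{ij}-\sum_{k,l}c_{i\bar jk\bar l}\,z_k\bar z_l+O(|z|^3),\qquad c_{1\bar11\bar1}=\tfrac12H(e).
\end{equation}

\medskip

Constant functions satisfy the three circle theorem trivially. So let $f$ be a nonconstant holomorphic function on $B(p,R)$, and put $m=\log M_f$. Since $\overline{B(p,r)}=\{\exp_p(rv):|v|\leq1\}$, the function $m$ is continuous and nondecreasing on $(0,R)$. By the maximum modulus principle, $M_f(r)$ is attained at distance exactly $r$ from $p$. Thus there is a unit speed minimal geodesic $\gamma:[0,r]\to M$ with
$$\gamma(0)=p,\qquad |f(\gamma(r))|=M_f(r).$$
We call it an \emph{extremal geodesic} of length $r$.

\begin{lemma}\label{key}
Let $\phi$ be a $C^2$ function such that $m-\phi$ has a local maximum at $r\in(0,R)$. Let $\gamma$ be an extremal geodesic of length $r$, and let $\psi$ be smooth on $[0,r]$ with $\psi(0)=0$, $\psi(r)=1$. Then $\phi'(r)\geq0$ and
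\begin{equation}\label{keyineq}
\phi''(r)+\phi'(r)\int_0^r\big(\psi'^2-H(\gamma')\psi^2\big)\,dt\geq0.
\end{equation}
\end{lemma}

\begin{proof}
After adding a constant to $\phi$, we have $m\leq\phi$ near $r$, with equality at $r$. As $m$ is nondecreasing, $\phi'(r)\geq0$. Put $q=\gamma(r)$, $T=\gamma'(r)$ and $u=\log|f|$, which is smooth near $q$. If a curve from $p$ to $x$ has length $\ell$ close to $r$, then
$$u(x)\leq m(\ell)\leq\phi(\ell).$$
Apply this to the geodesic $\gamma$, continued up to time $r+s$, and to the curve
$$t\mapsto\exp_{\gamma(t)}\big(s\psi(t)J\gamma'(t)\big),\qquad 0\leq t\leq r,$$
whose length we call $L(s)$. For small $|s|$ we get
$$u(\exp_q(sT))\leq\phi(r+s),\qquad u(\exp_q(sJT))\leq\phi(L(s)).$$
Both are equalities at $s=0$. Since $J\gamma'$ is parallel, the second derivative test and (\ref{var}) give
$$\nabla^2u(T,T)\leq\phi''(r),\qquad \nabla^2u(JT,JT)\leq\phi'(r)\int_0^r\big(\psi'^2-H(\gamma')\psi^2\big)\,dt.$$
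The two left sides add up to zero. Indeed, near $q$ we have $u=\mathrm{Re}\,F$ with $F=\log f$ holomorphic. From $dF\circ J=\sqrt{-1}\,dF$ and $\nabla J=0$, the symmetric form $\nabla^2F$ is complex bilinear, so $\nabla^2F(JT,JT)=-\nabla^2F(T,T)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\emph{Sufficiency.} Let $H\geq0$, and suppose that $m$ is not convex in $\log r$. Then there are $r_1<r_2<r_3$ and $a\in\mathbb R$ such that $m(t)-a\log t$ is strictly larger at $r_2$ than at $r_1$ and $r_3$. For a small $\epsilon>0$ the same is true of $m-\phi$, where
$$\phi(t)=a\log t-\epsilon t.$$
So $m-\phi$ has a local maximum at some $r\in(r_1,r_3)$. Lemma \ref{key} with $\psi(t)=t/r$ gives the contradiction
$$0\leq\phi''(r)+\frac{\phi'(r)}{r}=-\frac{\epsilon}{r}.$$

\emph{Necessity.} Suppose the three circle theorem holds, and fix a unit vector $e\in T_pM$. Take the coordinates (\ref{normal}), and let $f=z_1$ on a small ball about $p$. Write $|df|=\max_{|X|=1}|df(X)|$. Inverting the matrix $(g_{i\bar j})$, we find
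\begin{equation}\label{grad}
|df|^2=g^{1\bar1}=1+Q(z)+O(|z|^3),\qquad Q(z)=\sum_{k,l}c_{1\bar1k\bar l}\,z_k\bar z_l.
\end{equation}
Identify $T_pM$ with $\mathbb C^n$ by $dz$. The differential of $\exp_p$ at $0$ is the identity, so
\begin{equation}\label{exp}
z(\exp_p(tv))=tv+O(t^2)\qquad\text{uniformly for }|v|=1.
\end{equation}
Hence $\log(M_f(r)/r)\to0$ as $\log r\to-\infty$. Being convex in $\log r$, this function is nondecreasing. Therefore $M_f(r)\geq r$.

Let $\gamma(t)=\exp_p(tv)$ be an extremal geodesic of length $r$, where $v=v(r)$. By (\ref{exp}), $r\leq|f(\gamma(r))|=r|v_1|+O(r^2)$. So as $r\to0$ we have $|v_1|\to1$, the other components of $v$ tend to $0$, and $Q(v)\to\frac12H(e)$. On the other hand,
$$r\leq|f(\gamma(r))|\leq\int_0^r|df|(\gamma(t))\,dt,$$
so $|df|(\gamma(t))\geq1$ for some $t\in(0,r]$. By (\ref{grad}) and (\ref{exp}), this says that $t^2Q(v)+O(t^3)\geq0$. Dividing by $t^2$ and letting $r\to0$, we obtain $H(e)\geq0$.
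\end{proof}

\begin{proof}[Proof of the rigidity in theorem \ref{dim}]
Fix any $p$ and any unit $e\in T_pM$, and use the coordinates (\ref{normal}). In the case of equality the Taylor map is onto, so some $f\in\mathcal O_d(M)$ has the form $z_1^d+O(|z|^{d+1})$. By corollary \ref{mono} and (\ref{exp}), $M_f(r)=r^d$.

Let $\gamma(t)=\exp_p(tv)$ be an extremal geodesic of length $r$. Lemma \ref{key} with $\phi=m$ and $\psi(t)=t/r$ gives $\int_0^rt^2H(\gamma')\,dt\leq0$. As $H\geq0$, it follows that $H(v)=0$. By (\ref{exp}), $r^d=r^d|v_1|^d+O(r^{d+1})$, so $|v_1|\to1$ as $r\to0$. Hence $H(e)=0$.

Since $H$ determines the curvature tensor, $M$ is flat, and there is a holomorphic Riemannian covering $\pi:\mathbb C^n\to M$. The injection $\pi^*:\mathcal O_d(M)\to\mathcal O_d(\mathbb C^n)$ is onto, because the dimensions agree. Thus the coordinate functions of $\mathbb C^n$ descend to $M$, and $\pi$ is one-to-one.
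\end{proof}

\section{\bf{Three Circle Theorem, General Lower Bound}}

Another choice of $\psi$ in lemma \ref{key} gives Liu's general three circle theorem \cite{L}. We state the hypotheses in the form used in \cite{YZ}.

\begin{theorem}[Liu]\label{general}
Let $w\in C^1(0,R)$ and $h\in C^2(0,R)$ satisfy
$$\lim_{t\to0^+}tw(t)=1,\qquad h'>0,\qquad h''+wh'\leq0.$$
Assume that $w'(t)+w(t)^2+H(\gamma'(t))\geq0$ along every unit speed minimal geodesic $\gamma$ in $B(p,R)$ starting at $p$. Then $\log M_f(r)$ is convex in $h(r)$ for every holomorphic $f\not\equiv0$ on $B(p,R)$.
\end{theorem}

\begin{proof}
Otherwise there are $r_1<r_2<r_3$ and $a\in\mathbb R$ such that $m-ah$ takes equal values at $r_1,r_3$ and a larger value at $r_2$. Here $a\geq0$, since $m$ is nondecreasing. Fix $N>\max_{[r_1,r_3]}|w|$ and put $\phi(t)=ah(t)-\epsilon e^{Nt}$. For a small $\epsilon>0$, the function $m-\phi$ has a local maximum at some $r\in(r_1,r_3)$, and
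\begin{equation}\label{strict}
\phi''(r)+w(r)\phi'(r)<0.
\end{equation}

Let $\psi(t)=\exp(-\int_t^rw)$. As $t\to0$, we have $\psi=t^{1+o(1)}$ and $\psi'=w\psi=t^{o(1)}$. So $\psi'$ lies in $L^2(0,r)$ and has integral $1$. Approximating $\psi'$ in $L^2$ by smooth functions of integral $1$, we see that (\ref{keyineq}) holds for this $\psi$. Moreover,
$$\psi'^2-H(\gamma')\psi^2\leq(w'+2w^2)\psi^2=(w\psi^2)',$$
and $w\psi^2\to0$ as $t\to0$. The integral in (\ref{keyineq}) is therefore at most $w(r)$. Since $\phi'(r)\geq0$, this contradicts (\ref{strict}).
\end{proof}

\begin{remark}
For $H\geq-1$, one may take $w=\coth r$ and $h=\log\tanh\frac r2$. For $H\geq1$ and $R\leq\pi$, one may take $w=\cot r$ and $h=\log\tan\frac r2$.
\end{remark}

\end{document}
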